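\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quasi-Quantum Linear Spaces via Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Huang--Yang classification of finite quasi-quantum linear spaces. These Majid algebras are placed in the path coalgebra of a Cayley graph, where right multiplication by a generator inserts a letter into a word and does not involve the associator. The classification follows without Yetter--Drinfeld modules, Nichols algebras or bosonization.
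\end{abstract}

\maketitle

\section{Introduction}

Nonassociative geometry studies spaces whose coordinate algebras are associative only up to a prescribed associator. The subject goes back to Drinfeld's quasi-Hopf algebras \cite{D}, and the octonions are its best known example \cite{AM}. Among its most basic objects are the linear spaces. For a trivial associator, the finite ones are the quantum linear spaces of \cite{AS1}. Their quasi-associative counterparts were classified by Huang and Yang \cite{HY}, and they form an explicit family of pointed Majid (that is, coquasi-Hopf) algebras.

Our purpose is to prove this classification, \cite[Theorem 5.3]{HY}, by a shorter route. It concerns the finite-dimensional graded pointed Majid algebras generated by an abelian group $G=\langle g_1,\dots,g_n\rangle$ and elements $X_1,\dots,X_n$ with
\begin{equation}\label{eq:qls}
\D(X_i)=X_i\ot1+g_i\ot X_i,\qquad X_iX_j=q_{ji}X_jX_i\quad(i\ne j).
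\end{equation}
Up to twist, they correspond to families of quasi-characters $\chi_i$ of $G$ such that $\chi_i(g_j)\chi_j(g_i)=1$ for $i\neq j$ and $\chi_i(g_i)\ne1$. The precise statement, with generators and relations, is Theorem \ref{thm:main}.

The proof in \cite{HY} turns the coinvariants into a Hopf algebra in a twisted Yetter--Drinfeld category, identifies them with a Nichols algebra, and recovers the Majid algebra by bosonization. The first and last steps rest on long identities in the associator. Later, Huang, Liu, Yang and Ye \cite{HLYY} treated all algebras of diagonal type by trivializing the associator on a larger group; see \cite{AG} for an approach by de-equivariantization. Together with \cite{AS1} this offers a second route, but one that keeps the three steps and adds a change of group.

The method here omits all of these steps and stays inside one ordinary coalgebra, spanned by the paths of the Cayley graph of $G$. A graded coalgebra map into it is determined by degrees $0$ and $1$, so quasi-associativity comes down to three one-line identities. Moreover, with the arrows suitably scaled, the associator is absent from the formula for right multiplication by $X_j$ (Lemma \ref{lem:insert}). That formula gives the relations and a basis for every $n$ at once. The proof imports two results, both also imported in \cite{HY}: the list of $3$-cocycles on a finite abelian group, and the Heyneman--Radford injectivity criterion.

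The setting is not new. It comes from Nichols \cite{N}, Rosso \cite{R} and Cibils--Rosso \cite{CR}. Huang \cite[Proposition 3.3, Theorem 3.4]{H} constructed Majid algebras on path coalgebras and embedded graded pointed ones into them, and Yu and Zhen \cite{YZ} recently extended this to cotensor coalgebras. We prove the case we need. The closest earlier computations are those of \cite{HLY} in rank one and of \cite{HY2} in rank two. In particular, the scaling of the arrows and the formula for the powers of a generator appear in coordinates in \cite[Proposition 2.2, Lemma 2.3]{HY2}. The authors of \cite{HY} doubted that this approach would extend to general $n$. What we add is that it does, by means of the coordinate-free rules \eqref{eq:rules} and the insertion formula.

Section 2 fixes notation. Section 3 constructs the algebras, and Section 4 shows that there are no others. The ground field $\kk$ is algebraically closed of characteristic zero.

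\section{Preliminaries}

This section collects what we use about Majid algebras, $3$-cocycles and paths. Throughout, $G$ is a finite abelian group.

\subsection{Graded pointed Majid algebras}\label{ss:majid}
A \emph{Majid algebra} is a coalgebra $M$ with a product $M\ot M\to M$ that is a coalgebra map, a group-like unit $1$, a convolution invertible normalized $3$-cocycle $\Phi\colon M^{\ot3}\to\kk$, a coalgebra antimorphism $S$ and linear forms $\alpha,\beta$ such that, in Sweedler's notation,
\begin{gather}
x_1(y_1z_1)\Phi(x_2,y_2,z_2)=\Phi(x_1,y_1,z_1)(x_2y_2)z_2,\label{eq:ax1}\\
S(x_1)\alpha(x_2)x_3=\alpha(x)1,\qquad x_1\beta(x_2)S(x_3)=\beta(x)1,\label{eq:ax2}\\
\Phi(x_1,S(x_3),x_5)\beta(x_2)\alpha(x_4)=\Phi^{-1}(S(x_1),x_3,S(x_5))\alpha(x_2)\beta(x_4)=\eps(x).\label{eq:ax3}
\end{gather}
It is \emph{graded pointed} over $G$ if $M=\bigoplus_{d\ge0}M(d)$ is coradically graded with $M(0)=\kk G$, the product and $S$ are graded, and $\Phi,\alpha,\beta$ vanish in positive degree. The condition on $\Phi$ then says that it is a normalized $3$-cocycle on $G$:
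\begin{equation}\label{eq:cocycle}
\Phi(fk,h,g)\Phi(f,k,hg)=\Phi(f,k,h)\Phi(f,kh,g)\Phi(k,h,g),\qquad \Phi(f,1,g)=1.
\end{equation}
As in \cite{HY}, we normalize the quasi-antipode by $\alpha=\eps$ and $\beta(h)=\Phi(h,h^{-1},h)^{-1}$ for $h\in G$. Then \eqref{eq:ax3} is trivial in positive degree, and in degree $0$ it follows from \eqref{eq:cocycle} at $(h,h^{-1},h,h^{-1})$. Also, \eqref{eq:ax2} determines $S$ by induction on the degree, so an isomorphism need only be checked to preserve the coproduct, the product and $\Phi$.

Call $x\in M(d)$ \emph{homogeneous}, with \emph{source} $\sigma x\in G$ and \emph{target} $\tau x\in G$, if the components of $\D(x)$ of bidegrees $(d,0)$ and $(0,d)$ are $x\ot\sigma x$ and $\tau x\ot x$. Such elements span $M$, and sources and targets are multiplicative. For homogeneous elements \eqref{eq:ax1} reads
\begin{equation}\label{eq:assoc}
(xy)z=\frac{\Phi(\sigma x,\sigma y,\sigma z)}{\Phi(\tau x,\tau y,\tau z)}\,x(yz).
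\end{equation}
Thus moving brackets costs only a nonzero scalar. In particular, multiplication by an element of $G$, on either side, is bijective. In a presentation by generators and relations, the group law of $G$, with $1$ as the unit, and the rule \eqref{eq:assoc} for monomials are always understood to be imposed.

\emph{Twisting} $M$ by a normalized $2$-cochain $J$ on $G$ keeps the coalgebra, multiplies the product $xy$ of homogeneous elements by $J(\tau x,\tau y)/J(\sigma x,\sigma y)$, and multiplies $\Phi$ by the coboundary of $J$.

\subsection{Normalized $3$-cocycles and quasi-characters}\label{ss:cocycles}
Write $G=\langle e_1\rangle\times\dots\times\langle e_N\rangle$ with $e_l$ of order $m_l>1$, and let $\zeta_m$ be a primitive $m$-th root of unity. Write $h=\prod_l e_l^{\nu_l(h)}$ with $0\le\nu_l(h)<m_l$, and let $\kappa_l(h,k)=\lfloor(\nu_l(h)+\nu_l(k))/m_l\rfloor$ be the carry. Given integers $0\le a_l<m_l$ and $0\le a_{st}<(m_s,m_t)$ for $s<t$, put
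\begin{equation}\label{eq:standard}
c_l(f)=\zeta_{m_l}^{a_l\nu_l(f)}\prod_{t>l}\zeta_{m_t}^{a_{lt}\nu_t(f)},\qquad
\Phi(f,h,k)=\prod_l c_l(f)^{\kappa_l(h,k)}.
\end{equation}
We call such a $\Phi$ \emph{standard}; this is the form \cite[(4.6)]{HY}. Each $c_l$ is a character, and $\kappa_l(g,h)+\kappa_l(gh,k)=\lfloor(\nu_l(g)+\nu_l(h)+\nu_l(k))/m_l\rfloor$. Hence:
\begin{itemize}
\item[(S1)] $\Phi(f,h,k)$ is multiplicative in $f$ and symmetric in $h,k$;
\item[(S2)] $\Phi(f,g,h)\Phi(f,gh,k)$ is symmetric in $g,h,k$.
\end{itemize}
These two properties imply \eqref{eq:cocycle}.

\begin{proposition}[{\cite[\S3.1]{HLYY}}]\label{prop:list}
Every normalized $3$-cocycle on $G$ is cohomologous to a product $\Phi\Psi$, where $\Phi$ is standard and
\[
\Psi(f,h,k)=\prod_{r<s<t}\zeta_{(m_r,m_s,m_t)}^{a_{rst}\nu_t(f)\nu_s(h)\nu_r(k)}
\]
for some integers $0\le a_{rst}<(m_r,m_s,m_t)$.
\end{proposition}

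For a standard $\Phi$, a \emph{quasi-character for $g\in G$} is a map $\chi\colon G\to\kk^*$ with
\begin{equation}\label{eq:qchar}
\chi(h)\chi(k)=\Phi(g,h,k)\chi(hk).
\end{equation}
The quasi-characters for $g$ are exactly the maps
\begin{equation}\label{eq:theta}
\chi(h)=\prod_l\theta_l^{\nu_l(h)},\qquad\text{where }\theta_l^{m_l}=c_l(g).
\end{equation}
Indeed, these satisfy \eqref{eq:qchar} because $\nu_l(h)+\nu_l(k)=\nu_l(hk)+m_l\kappa_l(h,k)$. Any two solutions of \eqref{eq:qchar} differ by a character, which only changes the choice of the roots $\theta_l$. Note that the values of $\chi$ are roots of unity.

\subsection{Path coalgebras}
Fix $g_1,\dots,g_n\in G$, not necessarily distinct. For a word $w=i_1\cdots i_d$ in the letters $1,\dots,n$, put $g_w=g_{i_1}\cdots g_{i_d}$. Let $P$ be the coalgebra with basis the \emph{paths} $[h;w]$, $h\in G$, and with
\[
\D[h;w]=\sum_{w=uv}[hg_u;v]\ot[h;u].
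\]
It is coradically graded by the length of $w$, and $[h;w]$ has source $h$ and target $hg_w$. We write $h$ for $[h;\emptyset]$ and call $[h;i]$ an \emph{arrow}.

For a graded coalgebra $C$ and $d\geq1$, let $\D_d\colon C(d)\to C(1)^{\ot d}$ be the component of the iterated coproduct. On $P$ it cuts a path into its arrows. It therefore identifies $P(d)$ with the span of the tensors of composable arrows. The following universal property is due to Nichols \cite{N}.

\begin{lemma}\label{lem:ext}
Every graded coalgebra map $F\colon C(0)\oplus C(1)\to P$ extends uniquely to a graded coalgebra map $C\to P$. On $C(d)$ the extension is $F^{\ot d}\D_d$.
\end{lemma}

\begin{proof}
An extension commutes with $\D_d$, which forces the formula. Conversely, let $x\in C(d)$ and $y=F^{\ot d}\D_d(x)$. Apply $F^{\ot(d+1)}$ to the component of the iterated coproduct of $x$ in $C(1)^{\ot p}\ot C(0)\ot C(1)^{\ot(d-p)}$. By coassociativity, the result arises from $y$ by inserting the source of the $p$-th arrow if $p>0$, and also by inserting the target of the $(p+1)$-st arrow if $p<d$. For $0<p<d$ this says that the arrows in $y$ are composable, so we may put $F(x)=y\in P(d)$. For $p=0,d$ it says that $\D F(x)$ and $(F\ot F)\D(x)$ agree in bidegrees $(0,d)$ and $(d,0)$. They agree in every other bidegree $(p,d-p)$, since $\D_p\ot\D_{d-p}$ sends both components to $y$.
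\end{proof}

\section{Majid algebras of paths}

In this section we construct the algebras of the classification. Fix a standard $\Phi$, elements $g_1,\dots,g_n\in G$, and a quasi-character $\chi_i$ for each $g_i$.

\subsection{$P$ is a Majid algebra}
Multiply elements of $G$ by the group law, and set
\begin{equation}\label{eq:rules}
f\cdot[h;i]=\Phi(f,h,g_i)\,[fh;i],\qquad [h;i]\cdot k=\chi_i(k)^{-1}[hk;i].
\end{equation}

\begin{proposition}\label{prop:P}
These rules extend uniquely to a product making $P$ a graded pointed Majid algebra with associator $\Phi$.
\end{proposition}

\begin{proof}
The rules multiply sources and targets, so they define a coalgebra map on the part of $P\ot P$ of degree $\le1$. Lemma \ref{lem:ext} extends it uniquely to $P\ot P$. The coalgebra maps $x\mapsto1x$ and $x\mapsto x1$ are the identity in degree $\le1$, hence in all degrees.

\emph{Quasi-associativity.} Both sides of \eqref{eq:assoc} are graded coalgebra maps $P^{\ot3}\to P$. For the right side, note that $\sigma x_1=\tau x_2$ in each term of the coproduct of a path, so that the scalars telescope. It is therefore enough to check \eqref{eq:assoc} in degree $1$, degree $0$ being clear. Let $x=[h;i]$, $g=g_i$ and $\chi=\chi_i$. For the triples $(f,k,x)$, $(f,x,k)$ and $(x,f,k)$ we need, respectively,
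\begin{align*}
\Phi(fk,h,g)\Phi(f,k,hg)&=\Phi(f,k,h)\Phi(f,kh,g)\Phi(k,h,g),\\
\Phi(f,h,g)\Phi(f,hg,k)&=\Phi(f,h,k)\Phi(f,hk,g),\\
\Phi(hg,f,k)\chi(fk)&=\Phi(h,f,k)\chi(f)\chi(k).
\end{align*}
The first is \eqref{eq:cocycle}, the second is (S2), and the third is (S1) with \eqref{eq:qchar}.

\emph{Quasi-antipode.} Put $S(h)=h^{-1}$. For an arrow $x$ from $h$ to $k$, define $S(x)$ by $S(x)h=-k^{-1}x$. It has source $k^{-1}$ and target $h^{-1}$, so Lemma \ref{lem:ext}, applied to $P^{\mathrm{cop}}$, extends $S$ to a graded coalgebra antimorphism. With $\alpha,\beta$ as in \S\ref{ss:majid}, the identities \eqref{eq:ax2} are clear in degree $0$. We must show that
\[
T(x)=S(x_1)x_2\qquad\text{and}\qquad U(x)=x_1\beta(x_2)S(x_3)
\]
vanish in positive degree. For an arrow $x$ from $h$ to $k$, we have $T(x)=0$ by definition, and $U(x)=\beta(h)\,xh^{-1}+\beta(k)\,kS(x)$. By \eqref{eq:assoc},
\[
(xh^{-1})h=\frac{\Phi(h,h^{-1},h)}{\Phi(k,h^{-1},h)}\,x,\qquad
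(kS(x))h=-\frac{\Phi(k,k^{-1},h)}{\Phi(k,h^{-1},h)}\,k(k^{-1}x)=-\frac{\Phi(k,k^{-1},k)}{\Phi(k,h^{-1},h)}\,x.
\]
So $U(x)h=0$, whence $U(x)=0$. Now let $x\in P(d)$ with $d\ge2$. We have
\[
\D T(x)=T(x_2)\ot S(x_1)x_3,\qquad \D U(x)=x_1S(x_3)\ot U(x_2).
\]
Since the graded maps $T$ and $U$ vanish on $P(1)$, the first has no component of bidegree $(1,d-1)$ and the second none of bidegree $(d-1,1)$. Thus the injective map $\D_d$ kills $T(x)$ and $U(x)$.
\end{proof}

Put $X_i=[1;i]$, so that $\D(X_i)=X_i\ot1+g_i\ot X_i$. Let $M(\chi)$ be the subalgebra of $P$ generated by $G$ and the $X_i$. It is a graded subcoalgebra, hence coradically graded. It is also stable under $S$, by induction on the degree: for homogeneous $x\in M(\chi)$ of positive degree, $T(x)=0$ expresses $S(x)\cdot\sigma x$ through elements of $M(\chi)$ and values of $S$ on $M(\chi)$ in lower degree. So $M(\chi)$ is a graded pointed Majid algebra.

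\subsection{The insertion formula}
By \eqref{eq:rules} we have
\begin{equation}\label{eq:GX}
fX_i=[f;i]=\chi_i(f)X_if\qquad(f\in G).
\end{equation}
The next formula is the quantum shuffle product with one letter. The point is that $\Phi$ does not occur in it.

\begin{lemma}\label{lem:insert}
For every path $[h;w]$ and every letter $j$,
\[
[h;w]\,X_j=\sum_{w=uv}\Big(\prod_{i\text{ in }v}\chi_i(g_j)^{-1}\Big)[h;ujv],
\]
where the letters of $v$ are counted with multiplicity.
\end{lemma}

\begin{proof}
Let $w$ have length $d$. The tensor $\D_{d+1}([h;w]\ot X_j)$ has one term for each factorization $w=uv$. In that term the arrows of $u$ are paired with $1$, the vertex $hg_u$ is paired with $X_j$, and the arrows of $v$ are paired with $g_j$. By Lemma \ref{lem:ext}, the product is obtained by multiplying out each pair, using \eqref{eq:rules} and \eqref{eq:GX}.
\end{proof}

Products of several factors are from now on bracketed from the left, as in $X^3=(XX)X$. The \emph{ordered monomial} $hX_1^{r_1}\cdots X_n^{r_n}$ is obtained from $h$ by multiplying on the right by one generator at a time. Put $(r)_q=1+q+\dots+q^{r-1}$, $(r)!_q=(1)_q\cdots(r)_q$ and $\lambda_i=\chi_i(g_i)^{-1}$.

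\begin{corollary}\label{cor:mon}
The following hold in $P$.
\begin{enumerate}
\item $X_iX_j=[1;ij]+\chi_i(g_j)^{-1}[1;ji]$.
\item The monomial $hX_1^{r_1}\cdots X_n^{r_n}$ is a combination of paths $[h;w]$ in which $w$ contains each letter $i$ exactly $r_i$ times. The nondecreasing word has coefficient $\prod_i(r_i)!_{\lambda_i}$. In particular, $X_i^r=(r)!_{\lambda_i}[1;i\cdots i]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is a case of Lemma \ref{lem:insert}. For (2), use induction on the degree, and let $X_j$ be the last factor. The nondecreasing word can arise only from the previous nondecreasing word, by inserting $j$ into its final block of $r_j-1$ letters $j$. These insertions contribute the factor $(r_j)_{\lambda_j}$.
\end{proof}

\subsection{Generators and relations}
Call the family $(g_i,\chi_i)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\chi_i(g_j)\chi_j(g_i)=1\quad(i\ne j),\qquad\chi_i(g_i)\ne1.
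\end{equation}
In that case let $N_i$ be the order of the root of unity $\chi_i(g_i)$.

\begin{proposition}\label{prop:present}
For an admissible family, $M(\chi)$ is presented by the generators $G,X_1,\dots,X_n$ and the relations
\begin{equation}\label{eq:rel}
e_lX_j=\chi_j(e_l)X_je_l,\qquad X_iX_j=\chi_j(g_i)X_jX_i\quad(i\ne j),\qquad X_i^{N_i}=0.
\end{equation}
The ordered monomials with $h\in G$ and $0\le r_i<N_i$ form a basis.
\end{proposition}

\begin{proof}
We have $(r)!_{\lambda_i}\neq0$ exactly when $r<N_i$. So the relations hold by \eqref{eq:GX} and Corollary \ref{cor:mon}, and the listed monomials are nonzero. They involve disjoint sets of paths, hence are linearly independent. In the algebra presented by \eqref{eq:rel}, brackets can be moved at the cost of nonzero scalars, so the relations reduce every monomial to a multiple of a listed one. The natural surjection from that algebra onto $M(\chi)$ is therefore bijective.
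\end{proof}

\section{Finite quasi-quantum linear spaces}

In this section we show that the algebras just constructed are the only ones, up to twist. The standing assumptions of \cite[\S5]{HY} are as follows.

\begin{definition}\label{def:qls}
A \emph{finite quasi-quantum linear space} over $G$ is a finite-dimensional graded pointed Majid algebra $M$ generated by $G$ and elements $X_1,\dots,X_n$ that satisfy \eqref{eq:qls} for some $g_i\in G$ and $q_{ji}\in\kk$. Here $G=\langle g_1,\dots,g_n\rangle$, and the $X_i$ are a basis of the space of elements of $M(1)$ with source $1$.
\end{definition}

Multiplying by $h\in G$, we see that the elements $hX_i$ form a basis of $M(1)$.

\subsection{Quasi-characters and the associator}
The next lemma is a direct version, inside $M$, of Lemmas 3.1 and 4.4 and Proposition 4.3 of \cite{HY}.

\begin{lemma}\label{lem:one}
After twisting $M$ by a $2$-cochain on $G$, its associator is standard, and there are quasi-characters $\chi_i$ for $g_i$ such that $fX_i=\chi_i(f)X_if$ for all $f\in G$ and $\chi_i(g_j)\chi_j(g_i)=1$ for $i\ne j$.
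\end{lemma}

\begin{proof}
Twisting only rescales products of homogeneous elements, so it preserves Definition \ref{def:qls}. By Proposition \ref{prop:list} we may thus assume that the associator is $\Omega=\Phi\Psi$.

For $i\ne j$, applying $\D_2$ to $X_iX_j=q_{ji}X_jX_i$ gives
\[
X_ig_j\ot X_j+g_iX_j\ot X_i=q_{ji}\,(X_jg_i\ot X_i+g_jX_i\ot X_j).
\]
Hence
\begin{equation}\label{eq:two}
g_iX_j=q_{ji}X_jg_i,\qquad X_ig_j=q_{ji}\,g_jX_i,
\end{equation}
and $q_{ji}\ne0$. Fix $i$, and write $X=X_i$ and $g=g_i$. Let $H$ be the set of $f\in G$ such that $fX=\chi(f)Xf$ for some $\chi(f)\in\kk^*$. By \eqref{eq:two}, $H$ contains $g_j$ for all $j\ne i$. It also contains $g$. Indeed, either $g$ is one of those $g_j$, or $gX$ spans the elements of $M(1)$ with source $g$ and target $g^2$, among which is $Xg\ne0$. For $h,k\in H$, three uses of \eqref{eq:assoc} give
\[
(hk)X=\frac{\chi(k)}{\Omega(h,k,g)}\,h(Xk)
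=\frac{\chi(h)\chi(k)\,\Omega(h,g,k)}{\Omega(h,k,g)}\,(Xh)k
=\frac{\chi(h)\chi(k)\,\Omega(h,g,k)}{\Omega(h,k,g)\,\Omega(g,h,k)}\,X(hk).
\]
So $H$ is closed under products, and $H=G$. Writing $\chi_i$ for $\chi$, we obtain
\begin{equation}\label{eq:proj}
\chi_i(h)\chi_i(k)=\frac{\Omega(g_i,h,k)\,\Omega(h,k,g_i)}{\Omega(h,g_i,k)}\,\chi_i(hk),
\end{equation}
and \eqref{eq:two} says that $\chi_j(g_i)=q_{ji}=\chi_i(g_j)^{-1}$.

Now consider the alternation
\[
A(f,h,k)=\frac{\Omega(f,h,k)\,\Omega(h,k,f)\,\Omega(k,f,h)}{\Omega(f,k,h)\,\Omega(h,f,k)\,\Omega(k,h,f)}.
\]
Exchanging $h$ and $k$ in \eqref{eq:proj} shows that $A(g_i,h,k)=1$. By (S1) the factor $\Phi$ cancels from $A$, and $\Psi$ is multiplicative in each variable. So $A$ is multiplicative in $f$, and $A=1$ because the $g_i$ generate $G$. But $A(e_t,e_s,e_r)=\zeta_{(m_r,m_s,m_t)}^{a_{rst}}$ for $r<s<t$. Hence $\Psi=1$ and $\Omega=\Phi$. By (S1) again, \eqref{eq:proj} becomes \eqref{eq:qchar}.
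\end{proof}

\subsection{Classification results}
We state the result in the coordinates of \cite{HY}. Let $\Phi$ be standard, with parameters $a_l$ and $a_{st}$. A \emph{datum} is an $n\times N$ integer matrix $(\alpha_{il})$ with $0\le\alpha_{il}<m_l$, together with roots $\theta_{il}$ such that
\[
\theta_{il}^{m_l}=\zeta_{m_l}^{a_l\alpha_{il}}\prod_{t>l}\zeta_{m_t}^{a_{lt}\alpha_{it}}.
\]
Put $g_i=\prod_le_l^{\alpha_{il}}$ and $p_{ij}=\prod_l\theta_{jl}^{\alpha_{il}}$. The datum is \emph{admissible} if $p_{ij}p_{ji}=1$ for $i\ne j$ and $p_{ii}\ne1$ for all $i$. These are conditions (5.2) and (5.3) of \cite{HY}, where the chosen roots $\theta_{il}$ are written as fractional powers.

\begin{theorem}[{Huang--Yang \cite[Theorem 5.3]{HY}}]\label{thm:main}
Let $\Phi$ be a standard $3$-cocycle on $G$. Each admissible datum defines a graded pointed Majid algebra with associator $\Phi$, presented by the generators $G,X_1,\dots,X_n$ and the relations
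\[
e_lX_j=\theta_{jl}X_je_l,\qquad X_iX_j=p_{ij}X_jX_i\quad(i\ne j),\qquad X_i^{N_i}=0,
\]
where $N_i$ is the order of $p_{ii}$. Its coproduct is given by $\D(h)=h\ot h$ for $h\in G$ and $\D(X_i)=X_i\ot1+g_i\ot X_i$, and its dimension is $|G|N_1\cdots N_n$.

Conversely, every finite quasi-quantum linear space over $G$ is twist equivalent to one of these algebras, for some standard $\Phi$ and with the same $g_1,\dots,g_n$.
\end{theorem}

\begin{proof}
By \eqref{eq:theta}, a datum is the same as a family $(g_i,\chi_i)$ with $\chi_i$ a quasi-character for $g_i$. Here $\theta_{jl}=\chi_j(e_l)$ and $p_{ij}=\chi_j(g_i)$. So the first statement is Proposition \ref{prop:present}.

For the converse, twist $M$ as in Lemma \ref{lem:one}, and form $P$ from the resulting $\Phi$, $g_i$ and $\chi_i$. The assignment $h\mapsto h$, $hX_i\mapsto[h;i]$ is an injective coalgebra map $M(0)\oplus M(1)\to P$. Let $F\colon M\to P$ be its extension from Lemma \ref{lem:ext}. The Heyneman--Radford criterion \cite[Theorem 5.3.1]{M} says that a coalgebra map is injective if it is injective on the term $M_1$ of the coradical filtration. As $M_1=M(0)\oplus M(1)$, the map $F$ is injective.

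By \eqref{eq:assoc} and (S1), in $M$ we have
\[
f(hX_i)=\Phi(f,h,g_i)\,(fh)X_i,\qquad
(hX_i)k=\frac{h(kX_i)}{\Phi(h,g_i,k)\,\chi_i(k)}=\chi_i(k)^{-1}(hk)X_i.
\]
These are the rules \eqref{eq:rules}. Thus the graded coalgebra maps $x\ot y\mapsto F(xy)$ and $x\ot y\mapsto F(x)F(y)$ agree in degree $\le1$, and so they are equal. Since $G$ and the $X_i$ generate $M$, the map $F$ is an isomorphism of Majid algebras $M\to M(\chi)$.

The first condition in \eqref{eq:adm} holds by Lemma \ref{lem:one}. If $\chi_i(g_i)=1$, then Corollary \ref{cor:mon} gives $X_i^r=r!\,[1;i\cdots i]\ne0$ for all $r$, contrary to $\dim M<\infty$. So the family is admissible.
\end{proof}

\begin{remark}
The basis condition in Definition \ref{def:qls} is how the hypothesis is used in \cite{HY}, where $\bigoplus_i\kk X_i$ is the whole degree one part of the coinvariants. The theorem is false without it. Take $G=\langle g\rangle$ of order $5$, $\Phi=1$, $g_1=g_2=g$, $\chi_1(g)=\zeta_5$ and $\chi_2(g)=\zeta_5^2$. The Hopf algebra $M=M(\chi)$ is of Cartan type $B_2$, hence finite-dimensional \cite{AS2}. It is generated by $g$ and the single element $X_1+X_2$, for which quasi-commutativity is an empty condition. Corollary \ref{cor:mon} gives $\dim M(1)=2|G|$ and $\dim M(2)=4|G|$. An algebra of Theorem \ref{thm:main} with $n=2$ has dimension at most $3|G|$ in degree $2$, and twisting does not change the coalgebra.
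\end{remark}

\end{document}
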